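# Chaotic Billiards with Randomly Perforated Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact escape rate formula for leaking true-time maps contains a conditionally invariant measure that depends on the leak and is generally unknown. Here this dependence is removed for leaks of fixed total size made of many small, randomly placed holes or absorbing patches. For finite-horizon dispersing billiards in any dimension, the true-time escape rate of a typical wall is proved to converge, as the patches shrink, to that of a partial leak with the averaged reflection coefficient. The limit is expressed through the closed billiard alone. The only condition is that it lie below the weakest expansion rate of the billiard. Convergence is shown to fail once the predicted rate exceeds the instability of a periodic orbit. No assumption is made on mixing or on the complexity of the singularities.

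## I. Introduction

### A. Motivation

A wall can lose energy in two ways. It can have openings, which remove some rays and leave the others untouched, or it can attenuate every ray. Room acoustics routinely replaces the first kind of wall by the second, describing a perforated panel by one reflection coefficient. For deterministic rays this needs justification. The holes do not move, and the asymptotic decay is decided by the exceptional trajectories that keep missing them.

Altmann, Portela, and Tél (2013a) treated both kinds of leak and obtained

$$\langle e^{-\kappa t_{\rm coll}}\rangle_c=\langle R\rangle_c , \tag{1}$$

where $\kappa$ is the escape rate, $t_{\rm coll}$ the collision time, and $R$ the reflection coefficient. The averages refer to the conditionally invariant measure (c-measure), whose existence is assumed and which changes with every rearrangement of the holes. They listed random leaks and non-Markov leaks among the open problems. The closest other results are the following.

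- **Holes in billiards.** Escape rates and c-measures exist for planar dispersing billiard maps with sufficiently small holes of controlled shape (Demers, Wright, and Young, 2010; Demers, 2014), and linear response holds at zero hole size (Canestrari, 2026). Larger holes can be treated if they act at well separated times (Demers and Liverani, 2023).
- **Random holes.** If each word of length $n$ in a mixing subshift of finite type is kept independently with probability $\alpha$, the escape rate tends in probability to $-\ln\alpha$, provided $\alpha$ is close enough to 1 (McGoff, 2018).
- **Entropy formulas.** Escape rates are related to entropy and Lyapunov exponents (Kantz and Grassberger, 1985; Demers, Wright, and Young, 2012). Altmann, Portela, and Tél (2013b) included absorption and true time in this relation.
- **Higher dimensions.** Exponential mixing of closed three-dimensional billiards with spherical scatterers has been proved without a complexity assumption (Canestrari, Chen, and Liverani, 2026).

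We determine the escape rate of the billiard flow when the leak covers a fixed fraction of the wall and has arbitrarily many components. Unlike McGoff's holes, ours constrain only the position of a collision. One hole is therefore met by unrelated trajectories from all directions, and no finite Markov structure is available.

The rest of this section states the result. Section II collects the properties of the closed billiard that are needed, Sec. III treats the perforated wall, and Sec. IV draws the consequences for the classical formulas. Open questions appear in Sec. V and the geometric proofs in the Appendices (Sec. VI).

### B. Billiard dynamics and true time

Particles move at unit speed on a flat torus of dimension $d\ge2$, among finitely many scatterers. We make two hypotheses.

- **H1:** the lifted scatterers are disjoint compact convex bodies with $C^3$ boundaries and principal curvatures at least $K_0>0$.
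- **H2:** every straight line meets the interior of a scatterer.

A *trajectory* is a bi-infinite sequence of points $q_j\in\partial B_j$ on scatterers $B_j\ne B_{j+1}$. Its flights $q_{j+1}-q_j=\tau_jv_j$, $|v_j|=1$, avoid the interiors of all scatterers and obey

$$v_j-v_{j-1}=2c_j\mathbf n_j,\qquad c_j\ge0 . \tag{2}$$

Here $\mathbf n_j$ is the outer normal and $c_j$ the cosine of the collision angle. A tangency may be recorded as a collision with $c_j=0$, or left unrecorded.

Trajectories modulo lattice translations form a compact space $X$, on which the shift $f$ acts. We write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$. For an invariant probability $\nu$, $h(\nu)$ is its entropy and $\nu(\phi)=\int\phi\,d\nu$.

Let $\tau_{\min}$ be the least distance between scatterers and $\tau_{\max}$ the longest flight. By H2 and compactness, there are $m_0$ and $c_*>0$ such that any $m_0$ consecutive collisions include one with $c_j\ge c_*$.

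During flight $j$ the unstable wave front is stretched by a linear map $\Gamma_j^{-1}$, recalled in Sec. II.B. Put $\chi=-\ln\det\Gamma_0$, so that $\nu(\chi)$ is the sum of the positive Lyapunov exponents per collision. The *weakest expansion rate* $\lambda_*>0$ is the supremum of all $\lambda$ for which

$$\|\Gamma_0\cdots\Gamma_{n-1}\|\le C_\lambda e^{-\lambda S_n\tau}\quad\text{on }X,\text{ for all }n. \tag{3}$$

### C. Definition of the leak

Let $R=e^{-a}$ be any continuous function from the wall to $(0,1]$, and let $0\le R_0<1$. Place centers on the wall according to a Poisson process of intensity

$$d\iota(u)=\frac{a(u)\,du}{(1-R_0)\,\omega_{d-1}\delta^{d-1}}, \tag{4}$$

where $\omega_{d-1}$ is the volume of the unit ball in $\mathbb R^{d-1}$. Each center carries a patch of radius $\delta$ and reflectivity $R_0$. The wall then has reflection coefficient $R_\delta(q)=R_0^{N(q)}$, where $N(q)$ counts the centers at distance less than $\delta$ from $q$, and $0^0=1$. Full holes correspond to $R_0=0$. The normalization gives $\mathbb ER_\delta\to R$ as $\delta\to0$.

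Start from the Liouville distribution and multiply the intensity of each ray by $R_\delta$ at every collision. Let $P_\delta(t)$ be the energy left at time $t$, and let $\kappa_\delta^-\le\kappa_\delta^+$ be the lower and upper limits of $-t^{-1}\ln P_\delta(t)$. The wall is drawn once, and $t\to\infty$ is taken at fixed $\delta$. We denote by $P_R(t)$ the energy left with the nonrandom partial leak $R$.

### D. Escape rate formula

Define

$$\kappa_R=\inf_\nu\frac{\nu(\chi)-h(\nu)-\nu(\ln R)}{\nu(\tau)}, \tag{5}$$

where $\nu$ runs over the ergodic measures of the closed billiard.

**Theorem.** *Assume H1 and H2.*

*(i) If $\kappa_R<\lambda_*$, then $-t^{-1}\ln P_R(t)\to\kappa_R$. Moreover, for every $\eta>0$ there is $\beta>0$ such that, for all small $\delta$,*

$$\mathbb P\left(\kappa_R-\eta\le\kappa_\delta^-\le\kappa_\delta^+\le\kappa_R+\eta\right)\ge1-\delta^\beta . \tag{6}$$

*(ii) Let $p$ be a periodic orbit without tangencies, and let $\lambda_p$ be the sum of its positive Lyapunov exponents in true time. Then $\liminf_{\delta\to0}\mathbb P(\kappa_\delta^+\le\lambda_p)>0$. In particular, Eq. (6) fails for small $\eta$ if $\kappa_R>\lambda_p$.*

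The variational form (5) is the one expected from the entropy formulas cited above. The main new statement is Eq. (6). An explicit sufficient condition for it is given in Sec. IV.

## II. Theory based on closed-system properties

Below, $C$ denotes a positive constant that may change from line to line and never depends on $\delta$ or on the length of an orbit segment, unless indicated.

### A. Itineraries and chains

The *symbol* $x_j$ of a flight is the pair $(B_j,B_{j+1})$ modulo translations. Symbols form a finite alphabet $\mathcal A$. The *past* of $x$ is $(x_j)_{j<0}$, and $[w]$ is the set of trajectories whose symbols from time 0 begin with the word $w$.

A *chain* is a sequence $q_j'\in B_j$ obeying Eq. (2), with $c_j'=0$ at interior points. It ignores all other scatterers. Chains with any prescribed end points exist, because Eq. (2) is the optimality condition for minimizing the length.

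For two chains on the same scatterers, let $\Delta q_j$ and $\Delta v_j$ be the differences, and set

$$\Delta_j=|\Delta q_j|+|\Delta v_j|,\qquad D_j^-=\Delta q_j\cdot\Delta v_{j-1},\qquad D_j^+=\Delta q_j\cdot\Delta v_j .$$

The $D_j^\pm$ are finite-difference versions of the usual quadratic form for dispersing billiards (Chernov and Markarian, 2006). Non-infinitesimal comparisons and length minimization are also used by Canestrari, Chen, and Liverani (2026).

By H1, $(q-q')\cdot\mathbf n(q)\ge\frac12K_0|q-q'|^2$ for $q\in\partial B$ and $q'\in B$. Together with Eq. (2) and the flight equation, this gives

$$D_j^+-D_j^-\ge K_0c_j|\Delta q_j|^2,\qquad D_{j+1}^--D_j^+=\tfrac12(\tau_j+\tau_j')|\Delta v_j|^2 . \tag{7}$$

In particular, a chain with all $c_j>0$ is the only chain on its scatterers with its end points.

**Lemma 1.** *There is $\vartheta<1$ with the following properties.*

*(a) If $(q_j)_{0\le j\le n}$ is part of a trajectory and $(q_j')$ is a chain on the same scatterers, then for $0<j<n$*

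$$c_j|\Delta q_j|^2+|\Delta v_{j-1}|^2+|\Delta v_j|^2\le C\left(\vartheta^j|\Delta q_0|^2+\vartheta^{n-j}|\Delta q_n|^2\right). \tag{8}$$

*(b) If two trajectories share symbol $j$, then $\Delta_{j+1}\le C\Delta_j^{1/2}$ and $\Delta_{j+1}\le C\Delta_j/\min(c_{j+1},c_{j+1}')$. They do share symbol $j$ whenever $c_{j+1},c'_{j+1}\ge\epsilon$ and $\Delta_j\le\epsilon^2/C$.*

*(c) If two trajectories share their symbols on $[j-n,j)$, then $\Delta_j\le C(|\Delta q_j|+\vartheta^n)$. If they share them on $[j-n,j+n)$, then $\Delta_j\le C\vartheta^n$. Agreement on $(-\infty,j)$ gives $D_j^-\ge0$, and agreement on $[j,\infty)$ gives $D_j^+\le0$.*

By (c), the symbols identify $X$ with a subshift. The next lemma takes the place of a complexity bound.

**Lemma 2.** *For $M,\eta>0$ there is $M_1$ such that the following holds for all $n$. If $\Delta_0\le e^{-M_1n}$ for all pairs in $E\subset X$, then the points of $E$ with $S_n\chi\le Mn$ begin with at most $|\mathcal A|e^{\eta n}$ different words of length $n$.*

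The proofs are in Secs. VI.A and VI.B.

### B. Wave fronts

The curvature operators of a front before and after collision $j$ satisfy the standard recursion (Sinai and Chernov, 1987)

$$\mathcal B_j^+=\mathcal B_j^-+2c_jV_j^*\mathcal K_jV_j,\qquad \Gamma_j=(1+\tau_j\mathcal B_j^+)^{-1},\qquad \mathcal B_{j+1}^-=\frac{1-\Gamma_j}{\tau_j}. \tag{9}$$

Here $\mathcal K_j$ is the curvature operator of the wall, $V_j$ projects $v_j^\perp$ onto the tangent plane along $v_j$, and $v_{j-1}^\perp$ is identified with $v_j^\perp$ by the reflection.

Take a frame whose first vector lies in the plane of incidence. As $c_j\to0$, only the first diagonal entry of $\mathcal B_j^+$ diverges, like $1/c_j$. Multiplying the first row of $1+\tau_j\mathcal B_j^+$ by $c_j$ thus gives a matrix that remains continuous and invertible at $c_j=0$. Hence $\Gamma_j$ extends continuously to tangencies, and so does the positive function $c_j/\det\Gamma_j$.

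The recursion preserves $0\le\mathcal B^-\le1/\tau_{\min}$ and is monotone. It sends a difference $\mathcal B-\mathcal B'$ to $\Gamma(\mathcal B-\mathcal B')\Gamma'$. Always $\|\Gamma_j\|\le1$, and $\|\Gamma_j\|\le(1+2c_*K_0\tau_{\min})^{-1}$ when $c_j\ge c_*$. Each trajectory therefore has a unique solution in this range, the unstable front, and the solution depends continuously on the trajectory.

It follows that $\chi+\ln c_0$ extends to a finite continuous function on $X$. Since all singular values of the product in Eq. (3) are at most 1,

$$S_n\chi\ge\lambda S_n\tau-C_\lambda\qquad(\lambda<\lambda_*). \tag{10}$$

Let $\tilde\Gamma_j$ refer to the front emitted by a point source at the start of a chain. Continuity and contraction give the following *stability property*. If the chain follows a trajectory with $\Delta_j$ and $|c_j'/c_j-1|$ uniformly small, then after a bounded number of steps $\|\tilde\Gamma_j-\Gamma_j\|$ and $|\det\tilde\Gamma_j/\det\Gamma_j-1|$ are uniformly small. Along the trajectory itself, monotonicity gives $\det\tilde\Gamma_j\le\det\Gamma_j$.

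On a cylinder of length $n$, the end points $(q_0,q_n)$ serve as coordinates almost everywhere, by Eq. (7). In them the collision measure $d\mu\propto c_0\,dq_0\,dv_0$ becomes

$$d\mu\propto c_0c_n\tau_0^{1-d}\prod_{j=1}^{n-1}\det\tilde\Gamma_j\;dq_0\,dq_n . \tag{11}$$

### C. Pressure and survival probability

For $\Phi:X\to[-\infty,\infty)$ bounded above, the sums

$$Z_n(\Phi)=\sum_{|w|=n}\sup_{[w]}e^{S_n\Phi}$$

are submultiplicative. Let $\mathcal P(\Phi)=\inf_n n^{-1}\ln Z_n(\Phi)$. For upper semicontinuous $\Phi$,

$$\mathcal P(\Phi)=\max_{\nu\ \rm ergodic}\,[h(\nu)+\nu(\Phi)], \tag{12}$$

and $\mathcal P$ is continuous along decreasing sequences of such functions.

Indeed, Eq. (12) is the variational principle when $\Phi$ is continuous (Walters, 1982), and entropy is upper semicontinuous on a subshift. Maxima over compact sets commute with decreasing limits of upper semicontinuous functions, so both sides pass to such limits.

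Now let $\kappa\ge0$. A ray with exactly $n$ collisions up to time $t$ has $t\le\tau_{\max}+\tau_1+\dots+\tau_n$. Summing Eq. (11) over words and over $n$ gives

$$e^{\kappa t}P_\delta(t)\le C\sum_{n\ge0}Z_n(\kappa\tau-\chi+\ln R_\delta). \tag{13}$$

The same bound holds for $P_R$, with $R$ in place of $R_\delta$. By Eqs. (5) and (12), $\mathcal P(\kappa\tau-\chi-a)<0$ for $\kappa<\kappa_R$. Thus $P_R(t)\le C_\kappa e^{-\kappa t}$ for every $\kappa<\kappa_R$.

### D. Chaotic saddles

Let $g_j$ be the distance from flight $j$ to the scatterers other than $B_j$ and $B_{j+1}$. Call a compact invariant set *regular* if $c_0$ and $g_0$ are positive on it.

For $x$ in a regular set and $\eta,\epsilon>0$, consider the initial conditions that follow the first $n$ symbols of $x$ with every collision within $\epsilon$ of that of $x$. This tube satisfies

$$\mu(\text{tube})\ge C_{\epsilon,\eta}^{-1}\,e^{-S_n\chi(x)-\eta n}. \tag{14}$$

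To see this, move both end points by a small fixed amount. By Eq. (8) the resulting chains stay uniformly close to $x$, so they are true billiard paths. Now integrate Eq. (11) and use the stability property.

Call an ergodic measure *thick* if $\nu(\chi)<\infty$ and $h(\nu)>\nu(\chi)-\lambda_*\nu(\tau)$.

**Lemma 3.** *For a thick measure, almost every trajectory (a) never hits the same wall point twice, and (b) satisfies $|j|^{-1}\ln(c_jg_j)\to0$ as $j\to\pm\infty$.*

**Lemma 4.** *Let $\nu$ be thick and $\eta>0$. There are $m$ and a set $\mathcal W$ of at least $e^{m(h(\nu)-\eta)}$ words of length $m$, called blocks, all of whose concatenations are trajectories. With their shifts these form a regular set. On every block of such a trajectory, the averages of $\chi$, $\tau$, and $a$ are within $\eta$ of their $\nu$-averages.*

Lemma 4 is a horseshoe theorem in the manner of Katok (1980). It does not assume that $\ln g_0$ is integrable. The proofs are in Secs. VI.C and VI.D.

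## III. Theory for perforated walls

We use first and second moments, as McGoff (2018) did for subshifts. Trajectories that meet the same patch are controlled by one observation: given the past, the position of a collision to accuracy $\delta$ nearly determines the next $\mathrm{const}\cdot\ln(1/\delta)$ symbols.

Throughout, $\ell$ is the least integer for which the bound $C\vartheta^\ell$ of Lemma 1(c) is at most $\delta^2$. It is of order $\ln(1/\delta)$.

### A. Lower bound on the escape rate

Fix $0\le\kappa<\min(\kappa_R,\lambda_*)$ and put $\psi=\kappa\tau-\chi$. We show that $\mathbb P(\kappa_\delta^-\ge\kappa)\ge1-\delta$ for small $\delta$.

**Discarding bad collisions.** For closed $F\subset X$, the function $\Phi_F=\psi-a\mathbf 1_{X\setminus F}$ is upper semicontinuous. For $F=\{c_0\le\epsilon\}$ it decreases to $\psi-a$ as $\epsilon\to0$. We can therefore fix $\epsilon$ so that its pressure is negative. Next fix $K$ with $C\vartheta^K\le\epsilon/4$, where $C$ is the constant of Eq. (8).

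Enlarge $F$ by the trajectories for which $q_0$ is within distance $\rho$, on the torus, of one of $q_{-1},\dots,q_{-K}$. At $\rho=0$ the pressure is still negative, by Eq. (12):

- thick measures give no weight to the added set, by Lemma 3(a);
- all other ergodic measures have $h(\nu)+\nu(\psi)\le(\kappa-\lambda_*)\tau_{\min}<0$.

So the pressure is negative for some $\rho>0$, which we fix. Using also Eq. (10), we find $\gamma>0$ with

$$Z_n(\Phi_F)\le Ce^{-3\gamma n},\qquad e^{S_n\psi}\le Ce^{-3\gamma n}. \tag{15}$$

**Cost of a return.** Fix the symbols on $[0,j)$ and a time $i$ with $\ell\le i\le j-K$. Consider the trajectories with these symbols for which $c_i\ge\epsilon$ and $q_j$ is within $2\delta$ of $q_i$ on the torus. Let $E$ be their image under $f^j$.

The translation taking $B_i$ to $B_j$ is fixed by the symbols. Any two of these trajectories thus satisfy $|\Delta q_j|\le|\Delta q_i|+4\delta$. On the other hand, Eq. (8) gives $|\Delta q_i|\le C\delta+\frac12|\Delta q_j|$. Hence $|\Delta q_j|\le C\delta$, and $\Delta_j\le C\delta$ by Lemma 1(c).

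Apply Lemma 2 with $M=\ln|\mathcal A|+\kappa\tau_{\max}+2\gamma$ and $\eta=\gamma$. Put $r=\lfloor\ln(1/\delta)/(2M_1)\rfloor$, increasing $M_1$ so that $r\le\ell$. Separating the points with $S_r\chi>Mr$ from the others gives

$$\sum_{|w|=r}\sup_{E\cap[w]}e^{S_r\psi}\le|\mathcal A|^re^{(\kappa\tau_{\max}-M)r}+Ce^{\gamma r}e^{-3\gamma r}\le Ce^{-2\gamma r}. \tag{16}$$

A return is thus followed by a stretch of exponentially small total weight, even if nothing is absorbed there.

**First moment.** Let $L=\ell^2$. For each word $w$ of length $L$, choose $x^w\in[w]$ maximizing $S_L\psi$. Scan the times $\ell\le j<L-\ell$ of $x^w$ in increasing order, as follows.

- If $f^jx^w\in F$, pass to $j+1$.
- Otherwise, if $q_j$ is more than $2\delta$ from all previously *counted* collisions, count it and pass to $j+1$.
- Otherwise, record a counted time $i$ with $q_i$ within $2\delta$ of $q_j$, call $[j,j+r)$ a *run*, and pass to $j+r$.

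At the start of a run we have $c_i>\epsilon$ and, once $2\delta\le\rho$, also $j-i>K$. So Eq. (16) applies to every run.

At the scanned times, all trajectories in $[w]$ collide within $\delta^2$ of $x^w$. They all meet every patch centered less than $\delta-\delta^2$ from a counted collision. The corresponding regions of the wall are disjoint, so their Poisson counts are independent. By Eq. (4),

$$\mathbb EZ_L(\psi+\ln R_\delta)\le e^{o(L)}\sum_w\exp\Big[S_L\psi(x^w)-\sum_{j\ \rm counted}a(q_j)\Big]. \tag{17}$$

Group the words by the starting times and recorded times of their $k$ runs. There are at most $L^{2k}$ groups, and $k\le L/r$. Within a group, sum over the symbols segment by segment, from last to first. The two unscanned ends contribute at most $e^{C\ell}$. A scanned stretch of length $n$ outside the runs contributes at most $Z_n(\Phi_F)$. A run contributes at most the bound (16), whatever the earlier symbols are.

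For small $\delta$, the right-hand side of Eq. (17) is therefore at most

$$e^{o(L)+C\ell-2\gamma L}\sum_{k\le L/r}(CL^2)^k=e^{-2\gamma L+o(L)}\le\delta .$$

By Markov's inequality, $Z_L(\psi+\ln R_\delta)<1$ with probability at least $1-\delta$. On this event the series (13) converges by submultiplicativity, and $\kappa_\delta^-\ge\kappa$.

### B. Upper bound on the escape rate

Let $\nu$ be an ergodic measure whose quotient in Eq. (5) is below $\lambda_*$. Then

$$h(\nu)>\nu(a)+[\nu(\chi)-\lambda_*\nu(\tau)],$$

and both terms on the right are nonnegative by Eq. (10). Hence $\nu$ is thick and $h(\nu)>\nu(a)$. Take the saddle of Lemma 4, with $\eta$ so small that

$$W:=|\mathcal W|>G:=e^{m(\nu(a)+2\eta)} .$$

Applying Eq. (14) to all concatenations shows that the upper decay rate of $P_R$ is at most the quotient of $\nu$ plus $O(\eta)$. We now obtain the same bound for the random wall.

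**Periodic orbits.** Put $n=\ell^2$ and regard each $y\in\mathcal W^n$ as a periodic trajectory. Let $k_y(u)$ be the number of its $nm$ collisions within $\delta+2\delta^2$ of $u$. Set $J_y=\prod_uR_0^{k_y(u)}$, the product being over the Poisson centers.

Given $x\in\mathcal W^n$, call a block of $y$ *marked* if one of its collisions is within $3\delta$ of a collision of $x$. Let $M(x,y)$ be the number of marked blocks. The Poisson formula $\mathbb EJ_y=\exp[-\int(1-R_0^{k_y})\,d\iota]$ and the inequality $1-R_0^k\le(1-R_0)k$ give, for small $\delta$,

$$\mathbb EJ_y\ge G^{-n},\qquad \frac{\mathbb E[J_xJ_y]}{\mathbb EJ_x\,\mathbb EJ_y}=\exp\int(1-R_0^{k_x})(1-R_0^{k_y})\,d\iota\le G^{M(x,y)} . \tag{18}$$

**Second moment.** We claim that for some $\beta>0$, uniformly in $x$,

$$W^{-n}\sum_yG^{M(x,y)}\le1+\delta^{2\beta}. \tag{19}$$

Fix blocks $i-\ell,\dots,i$ of $y$, a collision index in block $i$, and a collision of $x$. Any two $y$ that are marked through this pair have $\Delta\le C\delta$ there, by Lemma 1(c). On the saddle the cosines are bounded below. Iterating Lemma 1(b), the two $y$ then share their next $r=\lfloor\beta_1\ln(1/\delta)\rfloor$ blocks, for a small constant $\beta_1>0$. A mark thus leaves at most $nm^2$ of the $W^r$ continuations.

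Select marked blocks greedily in $(\ell,n-r]$, skipping $r$ blocks after each selection. Choose $y$ uniformly and reveal its blocks in order. The probability of $k$ selections at given positions is at most $(nm^2W^{-r})^k$. There are at most $n^k$ choices of positions, and the selections account for at most $k(r+1)$ marks. Put

$$b=n^2m^2G\,(G/W)^r ,$$

which is bounded by a positive power of $\delta$. There are three cases.

1. Words with no mark contribute at most 1 to Eq. (19).
2. Suppose $y$ has a mark and also $\ell+r$ cyclically consecutive unmarked blocks. After one of $n$ rotations, all marks lie in $(\ell,n-r]$. These words contribute at most $n\sum_{k\ge1}b^k$.
3. Otherwise the number of selections is at least $k_0=\lfloor(n-\ell-r)/(\ell+2r)\rfloor$. These words contribute at most $G^{\ell+r}\sum_{k\ge k_0}b^k$.

Since $G^{\ell+r}\le\delta^{-C}$ and $k_0\to\infty$, Eq. (19) follows.

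The variable $W^{-n}\sum_yJ_y/\mathbb EJ_y$ has mean 1. By Eqs. (18) and (19) its variance is at most $\delta^{2\beta}$. So, with probability at least $1-4\delta^{2\beta}$,

$$\sum_yJ_y\ge\tfrac12(W/G)^n .$$

**Arbitrarily long times.** Fix a wall for which this inequality holds, and group the words $y$ by their first $\ell$ and last $\ell$ blocks. Some group $\mathcal Y$ has

$$\sum_{y\in\mathcal Y}J_y\ge\tfrac12W^{-2\ell}(W/G)^n .$$

In any concatenation of words of $\mathcal Y$, each word has the same $\ell$ blocks on either side as in its own periodic orbit. By Lemma 1(c), its collisions move by at most $\delta^2$. Rays in the tube of width $\delta^2$ around $y_1\cdots y_k$ therefore keep at least the fraction $J_{y_1}\cdots J_{y_k}$ of their intensity.

Tubes with different words are disjoint. Equation (14) gives, for $t\le knm(\nu(\tau)-2\eta)-2\tau_{\max}$,

$$P_\delta(t)\ge C_\delta^{-1}\Big[\tfrac12W^{-2\ell}(W/G)^ne^{-nm(\nu(\chi)+2\eta)}\Big]^k .$$

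Let $k\to\infty$. Since $\ell/n\to0$ as $\delta\to0$, for small $\delta$ we obtain

$$\kappa_\delta^+\le\frac{\nu(\chi)-h(\nu)+\nu(a)+6\eta}{\nu(\tau)-2\eta}.$$

Choose $\nu$ close to the infimum in Eq. (5) and $\eta$ small. Together with Secs. II.C and III.A, this proves part (i) of the Theorem.

### C. Breakdown for strong absorption

Let $p$ be a periodic orbit without tangencies, with collisions $q_1,\dots,q_k$. By Eq. (4), the probability that no center lies within $\delta+\delta^2$ of these points is at least

$$\prod_jR(q_j)^{1/(1-R_0)}-o(1).$$

On this event a tube around $p$ loses no energy. Applying Eq. (14) with arbitrarily small $\eta$ and $\epsilon$ gives $\kappa_\delta^+\le\lambda_p$. This proves part (ii). ∎

## IV. Implications for the classical formulas

### A. True time

Let $\langle a\rangle$ be the average of $a$ over the wall and $\langle\tau\rangle$ the mean free time of the closed billiard. Jensen's inequality gives $P_R(t)\ge e^{-t\langle a\rangle/\langle\tau\rangle}$. Comparing with Sec. II.C, we always have

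$$\kappa_R\le\frac{-\langle\ln R\rangle}{\langle\tau\rangle}. \tag{20}$$

The right-hand side is the Millington–Sette estimate of room acoustics, which reduces to Eyring's for constant $R$. Equation (6) holds whenever this estimate is below $\lambda_*$.

In the plane, $\Gamma_j^{-1}\ge1+2K_0\tau_j$ and $\langle\tau\rangle=\pi V/A$, with $V$ the area and $A$ the perimeter. By concavity of the logarithm, it suffices that

$$-\frac{A\,\langle\ln R\rangle}{\pi V}<\frac{\ln(1+2K_0\tau_{\max})}{\tau_{\max}} .$$

For a planar table in which $\lambda_*$ equals the infimum of the $\lambda_p$, parts (i) and (ii) locate the threshold exactly.

### B. Poincaré maps

Where $\tau$ serves as a clock, the proofs use only that it is positive and continuous. The Theorem thus also holds with time counted in collisions, and $\lambda_*$ measured per collision.

For constant $R$ we then have $P_R(n)=R^n$. With full holes, the measure $\mu(I)$ of their union tends to $1-R$ in probability. If $-\ln R<\lambda_*$, both the upper and the lower escape rate per collision consequently differ from

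$$-\ln(1-\mu(I))$$

by an amount that tends to zero in probability. Altmann, Portela, and Tél (2013a) showed that this closed-system estimate is inaccurate for a single finite hole. For a finely and randomly perforated wall it becomes exact, although every reflection is specular.

## V. Summary and Outlook

Below the weakest expansion rate, a typical finely perforated wall has the escape rate of its averaged reflection coefficient. The rate is given by Eq. (5), in true time and in any dimension, and it does not depend on whether the patches are full or partial leaks. Above the instability of a periodic orbit, the escape rate keeps a dependence on the individual wall.

The following questions remain open.

- **The intermediate range.** The Theorem does not cover $\lambda_*\le\kappa_R\le\inf_p\lambda_p$. For $d\ge3$ this interval has positive length, and for $d=2$ we have not shown that it always reduces to a point.
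- **Fixed patch size.** We have not proved that $\kappa_\delta^-=\kappa_\delta^+$, nor constructed a c-measure for the perforated wall.
- **Regular perforations.** Periodic arrays of holes would need a non-resonance argument in place of independence.

## VI. Appendices

### A. Comparison of chains

We prove Lemma 1.

*(a)* Let $e_j$ be the left-hand side of Eq. (8), and put $D_j=\frac12(D_j^++D_{j+1}^-)$. By Eq. (7), $D_j$ is nondecreasing and $e_j\le C(D_j-D_{j-1})$. If $c_j\ge c_*$, then also $|D_{j-1}|+|D_j|\le Ce_j$.

At such a collision, the positive part of $D$ therefore grows by a definite factor forward in time, and the negative part grows by a definite factor backward in time. This happens at least once in every $m_0$ steps. At the last flight,

$$D_{n-1}\le|\Delta q_n||\Delta v_{n-1}|-\tfrac12\tau_{\min}|\Delta v_{n-1}|^2\le C|\Delta q_n|^2,$$

and similarly $D_0\ge-C|\Delta q_0|^2$. Hence

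$$-C\vartheta^j|\Delta q_0|^2\le D_j\le C\vartheta^{n-j}|\Delta q_n|^2 .$$

This gives Eq. (8). Sending one end of the segment to infinity gives the sign statements in (c).

*(b)* By symmetry assume $\alpha=\tau_j-\tau_j'\ge0$. Then $\Delta q_{j+1}=z+\alpha v_j$ with $|z|\le C\Delta_j$. Taking the scalar product with $\mathbf n_{j+1}$ gives

$$\tfrac12K_0|\Delta q_{j+1}|^2+\alpha c_{j+1}\le|z| .$$

Both bounds follow, because $|\Delta v_{j+1}|\le|\Delta v_j|+C|\Delta q_{j+1}|$. This argument applies to any two rays reaching the same scatterer, wherever they start.

Now let $c_{j+1},c'_{j+1}\ge\epsilon$. Prolonged by at most $\tau_{\min}/4$, each ray enters its next scatterer to depth $\epsilon^2/C$. If $\Delta_j$ is a small enough multiple of $\epsilon^2$, each ray, continued in a straight line, also enters the scatterer of the other. So $|\tau_j-\tau_j'|\le\tau_{\min}/4$. The two collision points are then closer than $\tau_{\min}$ and lie on the same scatterer.

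*(c)* The first bound follows from Eq. (8) at time $j-1$ and the reflection law. For the second, apply Eq. (8) at the last time $i\le j$ with $c_i\ge c_*$, and then use the square-root bound of (b) at most $m_0$ times. Increasing $\vartheta<1$ makes one value serve in all statements. ∎

### B. Counting itineraries

We prove Lemma 2. Since $\chi+\ln c_0$ is bounded, $S_n\chi\le Mn$ implies $\sum_{j<n}|\ln c_j|\le M'n$ for some $M'$. Thus at most $M'n/|\ln\epsilon|$ indices have $c_j<\epsilon$.

Record these indices $j\ge1$, the corresponding symbols $x_{j-1}$, and the last symbol $x_{n-1}$. For small $\epsilon$ there are at most $|\mathcal A|e^{\eta n}$ records.

Two points of $E$ with the same record have the same word. Indeed, as long as their symbols agree, Lemma 1(b) gives $\Delta_j\le C^ne^{2M'n-M_1n}$, which is below $\epsilon^2/C$ for large $M_1$. The next symbol is then either recorded or common to both by Lemma 1(b). ∎

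### C. Near misses and exact returns

We prove Lemma 3. The idea that persistent closeness to singularities restricts entropy is familiar from piecewise hyperbolic maps (Buzzi, 2009). Write $h=h(\nu)$.

**Step 1: short lists.** Suppose that for each $n$ the past determines a list of at most $Ce^{h'n}$ words of length $n$, where $h'<h$. Then almost surely $x_0\cdots x_{n-1}$ is on the list for only finitely many $n$.

Indeed, Birkhoff's theorem for the information function shows that the conditional probability of the actual word, given the past, is $e^{-hn+o(n)}$. The listed words of conditional probability below $e^{-(h+h')n/2}$ have total probability at most $Ce^{-(h-h')n/2}$. The Borel–Cantelli lemma applies.

**Step 2: a volume count.** Choose $0<\lambda<\lambda'<\lambda_*$ with $h_0:=\nu(\chi)-\lambda\nu(\tau)<h$, and put $\rho_n=e^{-\lambda\nu(\tau)n}$. Fix an integer $s\ge1$ with $\vartheta^s\le e^{-2\lambda_*\nu(\tau)}$. For small $\zeta>0$, call $x$ *$n$-typical* if

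$$c_j\ge e^{-\zeta n}\ \ (|j|\le sn),\qquad S_n\chi\le n(\nu(\chi)+\zeta),\qquad S_n\tau\ge n(\nu(\tau)-\zeta).$$

Since $\ln c_0$ is integrable, $|j|^{-1}\ln c_j\to0$ almost surely. So almost every $x$ is $n$-typical for large $n$. Likewise, for fixed $N$, $f^{-j}x$ is $Nj$-typical for large $j$.

We claim that for large $n$, any set $E$ of $n$-typical points with a common past satisfies

$$\#\{x_0\cdots x_{n-1}:x\in E\}\le e^{n(\nu(\chi)+4d\zeta)}\operatorname{area}\{q\in\partial B_0:\operatorname{dist}(q,q_0(E))\le\rho_n\}. \tag{21}$$

Choose one $x\in E$ for each word, and let $o$ be the collision point of one of them at time $-sn$. By Lemma 1(c), all the others pass within $C\vartheta^{sn}$ of $o$.

For $z\in\partial B_n$ with $|z-q_n(x)|\le e^{-4\zeta n}$, take a chain from $o$ to $z$ on the scatterers of $x$. Equation (8) gives $\Delta_j\le Ce^{-3\zeta n}$ along it, so $c_j'/c_j\to1$ uniformly. The chain thus consists of nontangential reflections and is unique. It depends smoothly on $z$, because the front from $o$ has nonzero Jacobian.

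The map $z\mapsto q_0'$ is injective. Indeed, $o$ and $q_0'$ determine the chain up to time 0, and the reflection law determines the rest. Let $U_x$ be its image.

The derivative of this map has norm at most $\|\tilde\Gamma_0\cdots\tilde\Gamma_{n-1}\|/c_0'$. Split the product into stretches of a large fixed length, and use Eq. (3) with the stability property. The norm is then at most $Ce^{\zeta n-\lambda'S_n\tau}=o(\rho_n)$ for small $\zeta$. For $z=q_n(x)$, Eq. (8) gives $|q_0'-q_0(x)|\le Ce^{\zeta n}\vartheta^{sn}=o(\rho_n)$. So $U_x$ lies within $\rho_n$ of $q_0(x)$.

The Jacobian of the map is $(c_n'/c_0')\prod_{j=0}^{n-1}\det\tilde\Gamma_j\ge\frac12e^{-n(\nu(\chi)+3\zeta)}$. Therefore $\operatorname{area}U_x\ge e^{-n(\nu(\chi)+4d\zeta)}$.

Finally, the sets $U_x$ are disjoint. If $U_x$ met $U_y$, the two chains would coincide up to the first collision $j$ with $x_j\ne y_j$, including the outgoing velocity. Then $\Delta_j(x,y)\le Ce^{-3\zeta n}$, while both next cosines are at least $e^{-\zeta n}$. Lemma 1(b) would give $x_j=y_j$, a contradiction. This proves Eq. (21).

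Fix $\zeta$ so small that also $h'=h_0+5d\zeta<h$. Whenever the area in Eq. (21) is at most $C\rho_ne^{d\zeta n}$, there are at most $Ce^{h'n}$ words.

**Step 3: near misses.** Let $E$ consist of the $n$-typical points with a given past and $g_{-1}\le\rho_n$. Flight $-1$, with direction $v$, then passes close to a third scatterer $B$. At the nearest point $b\in\partial B$, the normal $\mathbf n$ is orthogonal to $v$.

Divide $E$ into boundedly many classes in which $B$ is fixed and $(b,v)$ varies by at most a small constant $\omega$. In each class choose a reference triple $(b_*,v_*,\mathbf n_*)$. Let $p$ be the point where a flight crosses the hyperplane through $b_*$ orthogonal to $v_*$.

For two members of a class, $D_{-1}^+\ge0$. The flight identity in Eq. (7), applied up to the crossing points, gives $\Delta p\cdot\Delta v\ge\frac12\tau_{\min}|\Delta v|^2$. Hence $|\Delta v|\le C|\Delta p|$.

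Next, $(p-b)\cdot\mathbf n\ge0$ and $(b'-b)\cdot\mathbf n\le0$. Also $p'=b'+g'_{-1}\mathbf n'+t'v'$ with $|t'|\le C\omega$, and $|v'\cdot\mathbf n|\le|\Delta v|$. It follows that $(p'-p)\cdot\mathbf n\le\rho_n+C\omega|\Delta p|$. Exchanging the two flights and taking $\omega$ small, we get

$$|\Delta p\cdot\mathbf n_*|\le\rho_n+\tfrac12|\Delta p| .$$

The points $p$ can therefore be covered by $C\rho_n^{2-d}$ sets of diameter $C\rho_n$. By the argument for Lemma 1(b), each such set leads to collision points $q_0$ in a set of diameter $C\rho_ne^{\zeta n}$. The area in Eq. (21) is thus at most $C\rho_ne^{(d-1)\zeta n}$, and $E$ has at most $Ce^{h'n}$ words.

We now use the theorem of Tanny (1974): for a stationary ergodic sequence of finite nonnegative variables $Y_j$, $\limsup Y_j/j$ is almost surely 0 or almost surely $\infty$.

Suppose that $j^{-1}\ln g_{-j}$ does not tend to 0 almost surely. Use this theorem, or recurrence if $\nu(g_0=0)>0$. For every $N$, almost every $x$ then has $g_{-j-1}\le\rho_{Nj}$ for infinitely many $j$. For large such $j$, the word $x_0\cdots x_{(N-1)j-1}$ lies on a list of $Ce^{h'Nj}$ words determined by the past. If $h'N<h(N-1)$, this contradicts Step 1.

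The time-reversed measure has the same entropy, mean flight time, and Lyapunov exponents, so it is also thick. This handles $j\to+\infty$ and proves (b).

**Step 4: exact returns.** Fix $k\ge1$, and let $Y$ be the set of trajectories with all $c_j>0$ and $q_k=q_0$ on the torus. Along a fixed word, $(q_0,v_0)\mapsto(q_0,q_k)$ is a local diffeomorphism. Near any $x\in Y$, the velocity $v_0$ of the points of $Y$ is thus a $C^1$ function of $q_0$. For pairs in $Y$ tending to $x$,

$$D_0^+=\mathcal Q(\Delta q_0)+o(|\Delta q_0|^2),$$

where $\mathcal Q$ is a quadratic form on the tangent plane of the wall. Pick a unit tangent vector $u$.

Suppose that $\mathcal Q(u)\le\frac12K_0c_0(x)$. Pairs with a common past have $D_0^+\ge K_0c_0|\Delta q_0|^2$. In a small neighborhood $Y'$ of $x$ in $Y$, their displacements therefore avoid a fixed double cone around $u$. For each past, the points $q_0$ lie on a Lipschitz hypersurface of the wall (a single point if $d=2$). The area in Eq. (21) is then at most $C\rho_n$, and Step 1 gives $\nu(Y')=0$.

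Suppose instead that $\mathcal Q(u)>\frac12K_0c_0(x)$. Pairs with a common future have $D_0^+\le0$, so now they avoid such a cone. The same argument applies to the reversed measure.

Countably many neighborhoods cover $Y$, which proves (a). ∎

### D. Construction of the saddles

We prove Lemma 4. Define $\zeta$ by $e^{-3\zeta}=\vartheta$. By Lemma 3(b), for some $\epsilon>0$ the set

$$\Lambda=\{x:c_j,g_j\ge\epsilon e^{-\zeta|j|}\text{ for all }j\}$$

has positive measure. Take $s$ large, and choose a cylinder on $[-s,s)$ whose intersection $\Lambda'$ with $\Lambda$ has positive measure.

By ergodicity, $\nu(\Lambda'\cap f^{-m}\Lambda')\ge\frac12\nu(\Lambda')^2$ for infinitely many $m$. For large such $m\ge s$, the Birkhoff and Shannon–McMillan–Breiman theorems give a subset $\Lambda_m$ with at least half this measure and two further properties. On it the $m$-step averages of $\chi,\tau,a$ are within $\eta/2$ of their means, and the $m$-cylinders have measure at most $e^{-m(h(\nu)-\eta/2)}$. Let $\mathcal W$ be the set of initial $m$-words of points of $\Lambda_m$. For large $m$ it has the required size.

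In any concatenation, each block together with $s$ symbols on either side is part of the itinerary of some $x\in\Lambda_m$. Minimize the length on longer and longer pieces of the concatenation and pass to a limit. This produces a bi-infinite chain.

Compare the chain with $x$ on $[-s,m+s]$. For $0\le j\le m$, put $j^*=\min(j,m-j)$. Then $c_j,g_j\ge\epsilon e^{-\zeta j^*}$, and Eq. (8) gives

$$|\Delta q_j|+|\Delta v_{j-1}|+|\Delta v_j|\le C\epsilon^{-1/2}\vartheta^{s/2}e^{-\zeta j^*}.$$

For large $s$, this is an arbitrarily small fraction of $c_j$ and of the gaps of the adjacent flights in the block. All reflections of the chain are therefore nontangential, and its flights keep a positive distance from the other scatterers. So the chain is a trajectory, with $c_j'$ and $g_j'$ bounded below uniformly over all concatenations.

The ratios $c_j'/c_j$ are close to 1, and $\chi+\ln c_0$, $\tau$, and $a$ are uniformly continuous on $X$. For large $s$, the block averages thus differ from those of $x$ by at most $\eta/2$. ∎
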